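\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{On the Helly Number of Sets with\\ Bounded Convexity Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set in $\R^d$ has convexity number at most $k$ if it is a union of at most $k$ convex sets. We ask how large the Helly number of a finite family can be when all intersections of its members have this property. If the $k$ convex sets are compact and pairwise disjoint, the answer is $k(d+1)$, as conjectured by Gr\"unbaum and Motzkin in 1961. If they may overlap, the Helly number is still bounded, by a theorem of Alon and Kalai and of Matou\v{s}ek, and the best bound so far was $O(dk^2\log k)$.

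We prove the bound $O_d(k\log^{d-1}k)$, which in every fixed dimension is optimal up to the logarithmic factor. It holds under the weaker assumption that the intersections have invisibility number at most $k$. We also show that the Gr\"unbaum--Motzkin bound is false without disjointness: for large $k$, the Helly number can exceed $d^2k/16$, even for unions of polytopes. Finally, we determine the second parameter in Matou\v{s}ek's theorem exactly. To get a bounded Helly number it suffices to impose the hypothesis on intersections of at most $k$ members, and $k-1$ members do not suffice.
\end{abstract}

\section{Introduction}

Two standard ways to measure how far a set $X\subset\R^d$ is from being convex are its \emph{convexity number} $\gamma(X)$, the least number of convex sets whose union is $X$, and its \emph{invisibility number} $\omega(X)$, the largest number of points of $X$ no two of which are joined by a segment inside $X$. Always $\omega(X)\le\gamma(X)$. Bounds in the opposite direction go back to Valentine~\cite{Valentine57}, and for closed planar sets Matou\v{s}ek and Valtr~\cite{MatousekV99} proved that $\gamma(X)\le 18\omega(X)^3$. In general there is no such bound. A disc with finitely many points removed can have $\omega=3$ and arbitrarily large $\gamma$~\cite{MatousekV99}, and a closed set in $\R^4$ can have $\omega=2$ and arbitrarily large $\gamma$ (see~\cite{CibulkaKKMRV17}).

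Recently, Keller and Perles~\cite{KellerP26} answered a question of Lawrence and Morris~\cite{LawrenceM09} by computing the convexity number of the complement of $n\ge4$ points in convex position in the plane. It is $\lfloor\frac{n+5}{2}\rfloor$, whereas $\lfloor\frac{2n+5}{3}\rfloor$ convex sets are needed if they have to be pairwise disjoint. Their reason for comparing overlapping covers with disjoint ones comes from Helly-type theorems for unions of convex sets. There, the disjoint setting is completely understood and the overlapping setting is not.

Call a finite family $\F$ \emph{critical} if $\bigcap\F=\emptyset$ but every proper subfamily has a common point. The \emph{Helly number} of a family is the largest size of a critical subfamily. Helly's theorem says that it is at most $d+1$ for convex sets in $\R^d$. For unions of two convex sets it is unbounded already on the line, so one has to restrict the intersections of the members as well. Gr\"unbaum and Motzkin~\cite{GrunbaumM61} conjectured that if every intersection of members is a union of at most $k$ \emph{pairwise disjoint} compact convex sets, then the Helly number is at most $k(d+1)$, which is best possible. They proved this for $k=2$, and Larman~\cite{Larman68} proved it for $k=3$. The general case is due to H.~C.~Morris (see~\cite{EckhoffN09}) and to Amenta~\cite{Amenta96}; a topological extension was given by Kalai and Meshulam~\cite{KalaiM08}.

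The disjointness assumption was removed by Alon and Kalai~\cite{AlonK95} and, independently, by Matou\v{s}ek~\cite{Matousek97}. In Matou\v{s}ek's formulation, there are numbers $q$ and $h$, depending only on $d$ and $k$, such that if every intersection of at most $q$ members of a finite family in $\R^d$ has convexity number at most $k$, then the Helly number is at most $h$. The proofs rest on a $(p,q)$-theorem and on Ramsey's theorem, respectively, and give large values of both parameters. Matou\v{s}ek's method was later extended to intersections with bounded Betti numbers by Goaoc et al.~\cite{GoaocPPTW17}. See~\cite{BaranyK22} for a survey.

As far as we know, the best bound available comes from the Radon-type theorem of Alon and Smorodinsky~\cite{AlonS26}. It states that any $Cdk^2\log(k+1)$ points in $\R^d$, where $C$ is an absolute constant, can be split into two parts so that every union of $k$ convex sets containing the first part meets every such union containing the second. By the usual derivation of Helly's theorem from Radon's, the Helly number is then $O(dk^2\log(k+1))$ when all intersections have convexity number at most $k$. This route cannot lead to a subquadratic bound, since Chen et al.~\cite{ChenGSWX25} showed that for $d\ge2$ at least $k^2$ points are needed in the Radon-type theorem.

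\medskip

Here we show that the Helly number is nevertheless almost linear in $k$, and that the overlapping setting differs from the disjoint one in its dependence on $d$. We use the following notation, in which all families lie in $\R^d$ and $d,k\ge1$.
\begin{itemize}
\item $h(d,k)$ is the largest size of a critical family in which every intersection of members has convexity number at most $k$.
\item $h_\circ(d,k)$ is the same quantity when every intersection has to be a union of at most $k$ pairwise disjoint compact convex sets.
\item $h_\omega(d,k)$ is the same quantity when every intersection only has to have invisibility number at most $k$.
\item $q(d,k)$ is the least $q$ for which there is a bound on the size of the critical families in which every intersection of at most $q$ members has convexity number at most $k$.
\end{itemize}
Thus $k(d+1)=h_\circ(d,k)\le h(d,k)\le h_\omega(d,k)$. Our results are as follows; $\log$ denotes the binary logarithm.

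\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{enumerate}
\item For every $k\ge1$,
\[
h(d,k)\le h_\omega(d,k)\le 2k\bigl(2\log(2k)+2d\log(2d)\bigr)^{d-1}.
\]
In particular, both $h(d,k)$ and $h_\omega(d,k)$ are $k^{1+o(1)}$ for every fixed $d$.
\item We have
\[
\liminf_{k\to\infty}\frac{h(d,k)}{k}\ge\frac{d(d+8)}{16},
\]
even if all the convex sets are required to be polytopes. In particular, $h(d,k)>h_\circ(d,k)$ for every $d\ge10$ and all sufficiently large $k$.
\item For every $k\ge1$ we have $q(d,k)=k$. The same holds if the convexity number is replaced by the invisibility number in the definition of $q(d,k)$.
\end{enumerate}
\end{theorem}

Since $\gamma$ is not bounded in terms of $\omega$, the first part applies also to families on which the theorem of Alon, Kalai and Matou\v{s}ek gives no information.

The third part does not follow from the first, because a bound on the convexity numbers of the $k$-wise intersections is not inherited by larger intersections. Co-finite sets show this. Let $P$ consist of $n$ points in convex position, where $n>k\ge4$, and consider the sets $\R^2\setminus\{p\}$, $p\in P$. By the theorem of Keller and Perles, every intersection of at most $k$ of them has convexity number at most $\lfloor\frac{k+5}{2}\rfloor\le k$, while the intersection of all of them has convexity number $\lfloor\frac{n+5}{2}\rfloor$.

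We do not know whether the logarithmic factor in the first part can be removed, that is, whether $h(d,k)=O_d(k)$. Proposition~\ref{prop:generic} shows that it can be removed for compact sets if no point lies on the boundaries of many members. The correct dependence on $d$ also remains open.

\medskip

Section~\ref{sec:prelim} contains some terminology. The two lower bounds (Theorem~\ref{thm:lower} and Proposition~\ref{prop:qlower}) are proved in Section~\ref{sec:lower}, and the two upper bounds (Theorems~\ref{thm:upper} and~\ref{thm:qupper}) in Section~\ref{sec:upper}. Together they give Theorem~\ref{thm:main}. The two sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $[x,y]$ for the closed segment with endpoints $x,y$. Two points \emph{see each other} in $X$ if $[x,y]\subset X$. A \emph{polytope} is the convex hull of a finite set. The intersection of the empty family is $\R^d$, which has $\gamma=\omega=1$.

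\begin{definition}\label{def:clear}
Let $\G$ be a family of sets in $\R^d$. We say that $\G$ \emph{clears} a set $A$ if $A\cap\bigcap\G=\emptyset$. Two sets $A,B$ are \emph{$\G$-separated} if $[x,y]\not\subset\bigcap\G$ for all $x\in A$ and $y\in B$.
\end{definition}

Both properties persist when $\G$ is enlarged, and when $A$ and $B$ are replaced by subsets.

\begin{observation}\label{obs:private}
Let $\cS$ be an inclusion-minimal family such that $\G\cup\cS$ clears $A$. Then for every $F\in\cS$ there is a point $p_F\in A\cap\bigcap\G$ that belongs to all members of $\cS$ except $F$, and does not belong to $F$.
\end{observation}

We call $p_F$ a \emph{private point} of $F$. Private points of different members are distinct. The observation applies in particular to a critical family $\cS$, with $\G=\emptyset$ and $A=\R^d$.

\begin{observation}\label{obs:turan}
A directed graph with $n$ vertices, no loops, and all out-degrees at most $s$ has an independent set of size at least $\frac{n}{2s+1}$.
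\end{observation}

This follows from Tur\'an's theorem, as the underlying graph has average degree at most $2s$.

\section{Lower Bounds}\label{sec:lower}

We first construct families that violate the Gr\"unbaum--Motzkin bound, and then give the easy lower bound on $q(d,k)$.

\begin{theorem}\label{thm:lower}
Let $a,r\ge2$ be integers and let $d=a+4r-4$. Then
\[
\liminf_{k\to\infty}\frac{h(d,k)}{k}\ge ar,
\]
and this is witnessed by families in which every intersection of one or more members is a union of at most $k$ polytopes.
\end{theorem}

This implies the second part of Theorem~\ref{thm:main}. For $d\le9$ we have $\frac{d(d+8)}{16}\le d+1$, and the standard example suffices: $k$ disjoint simplices, where each member is obtained by replacing one of the simplices by one of its facets. For $d\ge10$, let $r$ be an integer nearest to $\frac{d+4}{8}$ and let $a=d+4-4r$. Then $a,r\ge2$ and
\[
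ar=\frac{(d+4)^2}{16}-4\Bigl(r-\frac{d+4}{8}\Bigr)^2\ge\frac{d(d+8)}{16}>d+1 .
\]

The construction consists of $r$ levels, with $N$ polytopes in each. Every polytope accounts for $a$ members of the family, each of which trims it. Polytopes of lower levels lie on the boundaries of polytopes of higher levels, in such a way that however they are trimmed, only about $N$ of them are not contained in others.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<\varepsilon<1$. Let
\[
R=\left\lceil\frac{ar^2}{\varepsilon}\right\rceil,\qquad \delta=\frac{\varepsilon}{r^2a^{rR}},
\]
and let $m$ be a multiple of $R$ with $m>r^2\ln(a+1)/\delta$. Let $\Pi\subset\R^2$ be a convex $m$-gon, and let $Y$ be its set of vertices. A \emph{word} is a finite sequence of \emph{letters} from $[a]$.

\step{A tree.}
We build a rooted tree with levels $0,\ldots,r-1$, in which every node $v$ has a positive integer \emph{scale} $s(v)$. The root has level $0$ and scale $rR$. A node $u$ of level less than $r-1$ has, for every $t\in[R]$, exactly $ma^t/R$ children of scale $s(u)-t$. Let $V$ be the set of all nodes other than the root, and let $V_v$ be the set of nodes of $V$ on the path from the root to $v$. If $v$ has level $\ell$, then $|V_v|=\ell$.

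Consider the random walk $v_0,\ldots,v_{r-1}$ that starts at the root and, at a node $u$, picks $t\in[R]$ uniformly and moves to a uniformly chosen child of scale $s(u)-t$. A given child $v$ of $u$ is chosen with probability $a^{s(v)-s(u)}/m$. Hence the walk visits a given node $v$ of level $\ell$ with probability
\[
\pi(v)=a^{s(v)-rR}\,m^{-\ell}.
\]

\step{Cells and links.}
A \emph{cell} is a triple $G=(v,x,w)$, where $v$ is a node, $x\in Y^{V\setminus V_v}$, and $w$ is a word of length $s(v)$. Its level is the level of $v$. Put $N=m^{|V|}a^{rR}$. A node $v$ of level $\ell$ occurs in $m^{|V|-\ell}a^{s(v)}=N\pi(v)$ cells, so there are exactly $N$ cells of each level.

A cell $G'=(v',x',w')$ is \emph{below} $G=(v,x,w)$ if $v'$ is a proper ancestor of $v$, $x'$ extends $x$, and $w$ is a prefix of $w'$. In this case $G'$ has a smaller level than $G$, and $w'$ is longer than $w$. The \emph{vertex} of the pair $(G,G')$ is $x'_v\in Y$, and the \emph{letter} of the pair is the letter that follows the prefix $w$ in $w'$.

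A \emph{marked set} is a set $W$ of cells together with a letter $\alpha(G)$ for every $G\in W$. A \emph{conflict} in it is a pair $(G,G')$ of cells of $W$ such that $G'$ is below $G$ and the letter of $(G,G')$ is $\alpha(G)$. We use the following claim, whose proof is postponed.

\begin{claim}\label{cl:links}
One can choose, for every cell $G$ of positive level and every $y\in Y$, a cell $\lambda(G,y)$ below $G$ such that the pair $(G,\lambda(G,y))$ has vertex $y$, in such a way that every marked set of more than $(1+\varepsilon)N$ cells has a conflict of the form $(G,\lambda(G,y))$.
\end{claim}

Fix such a choice, and call the pairs $(G,\lambda(G,y))$ \emph{links}.

\step{Placing the cells in space.}
Let $\Delta\subset\R^{a-1}$ be a simplex with vertices $e_1,\ldots,e_a$, and let $\sigma_\alpha$ be the homothety with center $e_\alpha$ and ratio $\frac1{2a}$. For a word $w=\alpha_1\cdots\alpha_s$, put $\Delta_w=\sigma_{\alpha_1}\circ\cdots\circ\sigma_{\alpha_s}(\Delta)$. Then $\Delta_{w'}\subset\Delta_w$ whenever $w$ is a prefix of $w'$, and different words of equal length give disjoint simplices. Moreover,
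\begin{equation}\label{eq:simplex}
\bigcap_{\alpha\in[a]}\conv\Bigl(\bigcup_{\beta\ne\alpha}\Delta_{w\beta}\Bigr)=\emptyset,
\end{equation}
because on the $\alpha$-th convex hull, the $\alpha$-th barycentric coordinate of $\Delta_w$ is at most $\frac1{2a}$.

For now we work in the space $(\R^2)^V\times\R^{a-1}$. A point of this space has a \emph{$u$-coordinate} in $\R^2$ for every $u\in V$, and a \emph{last coordinate} in $\R^{a-1}$. For a cell $G=(v,x,w)$, let
\[
Q_G=\{(b_u)_{u\in V}\in\Pi^V:\ b_u=x_u\text{ for all }u\notin V_v\},\qquad B_G=Q_G\times\Delta_w .
\]
If $G'$ is below $G$ and the pair has vertex $y$ and letter $\beta$, then $B_{G'}\subset B_G$, and every point of $B_{G'}$ has $v$-coordinate $y$ and last coordinate in $\Delta_{w\beta}$.

Let $B_G^*$ be the set of points of $B_G$ whose $v$-coordinate is not in $Y$; if $v$ is the root, let $B_G^*=B_G$. The sets $B_G^*$ are pairwise disjoint, since $G$ can be recovered from any point of $B_G^*$. Namely, $v$ is the node of largest level whose coordinate is not in $Y$ (or the root if there is no such node), the coordinates outside $V_v$ give $x$, and the last coordinate gives $w$.

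\step{The family.}
The members are indexed by the set $J$ of all pairs $(G,\alpha)$ of a cell and a letter, so $|J|=arN$. For $G=(v,x,w)$ and $\alpha\in[a]$, pick a point $p_{G,\alpha}\in B_G^*$ with last coordinate in $\Delta_{w\alpha}$. For $j\in J$ we define polytopes $K_G(j)$ by induction on the level of $G$. The polytope $K_G(j)$ is the convex hull of
\begin{itemize}
\item the points $p_{G,\beta}$, for all letters $\beta$ with $(G,\beta)\ne j$, and
\item the polytopes $K_{G'}(j)$, for all links $(G,G')$ whose letter $\beta$ satisfies $(G,\beta)\ne j$.
\end{itemize}
By induction, $K_G(j)\subset B_G$. The members of the family are the sets
\[
F_j=\bigcup_G K_G(j),\qquad j\in J .
\]

We claim that every point $b$ of a polytope $K_H(j)$ lies in $K_G(j)\cap B_G^*$ for some cell $G$. If $b\in B_H^*$, take $G=H$. Otherwise the node $v$ of $H$ is not the root, and the $v$-coordinate of $b$ is some $y\in Y$. As $y$ is an extreme point of $\Pi$, only points with $v$-coordinate $y$ can take part in a representation of $b$ as a convex combination of points of $B_H$. Among the points that generate $K_H(j)$, these all lie in $K_{\lambda(H,y)}(j)$. So $b\in K_{\lambda(H,y)}(j)$, and we conclude by induction on the level.

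Since the sets $B_G^*$ are disjoint, this cell $G$ depends only on $b$ and not on $j$. Therefore, for every nonempty $Z\subset J$,
\begin{equation}\label{eq:inter}
\bigcap_{j\in Z}F_j=\bigcup_G K_G(Z),\qquad\text{where}\quad K_G(Z)=\bigcap_{j\in Z}K_G(j).
\end{equation}
Each $K_G(Z)$ is a polytope, possibly empty. If $G=(v,x,w)$ and $j=(G,\alpha)$, then the last coordinate of every point of $K_G(j)$ lies in the $\alpha$-th convex hull in~\eqref{eq:simplex}. Hence
\begin{equation}\label{eq:empty}
K_G(Z)=\emptyset\quad\text{if } (G,\alpha)\in Z\text{ for all }\alpha\in[a].
\end{equation}
In particular, $\bigcap_{j\in J}F_j=\emptyset$. On the other hand, $p_{G,\alpha}\in F_j$ for all $j\ne(G,\alpha)$. So the sets $F_j$ form a critical family of size $arN$.

\step{Covering the intersections.}
Let $Z\subset J$ be nonempty. Let $W'$ be the set of cells $G$ for which there is a letter $\alpha(G)$ with $(G,\alpha(G))\notin Z$, and fix such a letter for each of them. By~\eqref{eq:empty}, only the cells of $W'$ contribute to~\eqref{eq:inter}. Say that $G\in W'$ \emph{absorbs} $G'$ if $(G,G')$ is a link with letter $\alpha(G)$. In this case $K_{G'}(j)\subset K_G(j)$ for all $j\in Z$, and so $K_{G'}(Z)\subset K_G(Z)$.

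Let $W$ be the set of cells of $W'$ that are not absorbed by any cell of $W'$. A cell can only be absorbed by a cell of larger level. Hence each $K_{G'}(Z)$ with $G'\in W'$ is contained in some $K_G(Z)$ with $G\in W$. No link is a conflict of the marked set $W$, so $|W|\le(1+\varepsilon)N$ by Claim~\ref{cl:links}. Thus every intersection of members is a union of at most $k_0=\lfloor(1+\varepsilon)N\rfloor$ polytopes.

\step{Reducing the dimension.}
Each $Q_G$ has dimension at most $2(r-1)$, so each difference set $Q_G-Q_H$ lies in a linear subspace of dimension at most $4r-3$. A generic linear map $(\R^2)^V\to\R^{4r-3}$ is injective on each of these finitely many subspaces, and hence on $\bigcup_GQ_G$. Its product with the identity of $\R^{a-1}$ is a linear map into $\R^d$ that is injective on $\bigcup_GB_G$. It takes polytopes to polytopes and preserves intersections of the sets $F_j$. So we may assume that our family lies in $\R^d$.

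\step{Passing to all large $k$.}
Let $U\subset\R^d$ be a polytope that contains all the sets $F_j$. Given $k\ge k_0$, take $\lfloor k/k_0\rfloor$ pairwise disjoint translates of $U$. For each of these translates and each $j\in J$, form a set by taking the corresponding translate of $F_j$ together with all the other translates of $U$. These sets form a critical family of size $\lfloor k/k_0\rfloor arN$, and every intersection of them is a union of at most $k$ polytopes. Hence $\liminf_k h(d,k)/k\ge ar/(1+\varepsilon)$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

We still have to choose the links. The proof uses a random chain, as in Lubell's proof of Sperner's theorem~\cite{Lubell66}.

\begin{proof}[Proof of Claim~\ref{cl:links}]
We choose the cells $\lambda(G,y)$ at random, independently. If $G$ has level $\ell$, we pick $i\in\{0,\ldots,\ell-1\}$ uniformly, and then pick $\lambda(G,y)$ uniformly among the cells $G'$ of level $i$ below $G$ for which $(G,G')$ has vertex $y$. Fix a marked set $W$ with $|W|>(1+\varepsilon)N$. We estimate the probability that none of the links is a conflict of $W$.

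As an auxiliary experiment, take the random walk $v_0,\ldots,v_{r-1}$, a uniform $x\in Y^V$, and a uniform word $z$ of length $rR$, all independent. Let $x^{(\ell)}$ be the restriction of $x$ to $V\setminus V_{v_\ell}$, let $w_\ell$ be the prefix of $z$ of length $s(v_\ell)$, and let $G_\ell=(v_\ell,x^{(\ell)},w_\ell)$. A given cell of level $\ell$ with node $v$ equals $G_\ell$ with probability $\pi(v)m^{\ell-|V|}a^{-s(v)}=1/N$. Also, for $i<\ell$ and given $G_\ell$, the cell $G_i$ is uniform among the cells of level $i$ below $G_\ell$.

Let $\xi$ be the number of cells $G_\ell$ that belong to $W$. Its expectation is $|W|/N>1+\varepsilon$, and $\xi\le1+\binom{\xi}{2}$. Hence there are levels $i<\ell$ with
\begin{equation}\label{eq:pair}
\Pr[G_i\in W\text{ and }G_\ell\in W]\ge\frac{2\varepsilon}{r^2}.
\end{equation}
Fix these levels, and let $S$ be the random set of all words $w$ with $(v_i,x^{(i)},w)\in W$. Call a word \emph{extendable} if it is a prefix, not necessarily proper, of a word in $S$. Call a word $\tau$ of length less than $s(v_i)$ \emph{deficient} if it is extendable but $\tau\beta$ is not extendable for some letter $\beta$.

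Choose one such word $\tau\beta$ for every deficient $\tau$. The chosen words are distinct and not extendable, while all their proper prefixes are extendable. So none of them is a prefix of another, and a long random word begins with at most one of them. This gives
\[
\sum_{\tau\text{ deficient}}a^{-|\tau|-1}\le1 .
\]
Condition on $x$ and on $v_0,\ldots,v_{\ell-1}$. This determines $S$. The length of $w_\ell$ is still uniform among $R$ values, so $w_\ell$ equals any given word $\tau$ with probability at most $a^{-|\tau|}/R$. It follows that
\begin{equation}\label{eq:deficient}
\Pr[w_\ell\text{ is deficient}]\le\frac aR\le\frac{\varepsilon}{r^2}.
\end{equation}

Let $E$ be the event that $G_\ell\in W$ and the word $w_\ell\,\alpha(G_\ell)$ is extendable. If $G_i\in W$ then $w_\ell$ is extendable, so~\eqref{eq:pair} and~\eqref{eq:deficient} give $\Pr[E]\ge\varepsilon/r^2$. The event $E$ and the set $S$ are determined by the walk, by $x$ and by $w_\ell$. Given these data, the remaining letters of $z$ are uniform. So if $E$ holds, then with conditional probability at least $a^{-rR}$ the word $w_i$ is a word of $S$ that begins with $w_\ell\,\alpha(G_\ell)$. Therefore
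\[
\Pr[(G_\ell,G_i)\text{ is a conflict of }W]\ge\frac{\varepsilon}{r^2}\,a^{-rR}=\delta .
\]

We return to the links. Let $G$ be a uniform cell of level $\ell$ and let $y\in Y$ be uniform. The cell $\lambda(G,y)$ has level $i$ with probability $1/\ell>1/r$, and conditioned on this, $(G,\lambda(G,y))$ has the same distribution as $(G_\ell,G_i)$. So the probabilities of the $Nm$ events `$(G,\lambda(G,y))$ is a conflict of $W$', over all $G$ of level $\ell$ and all $y\in Y$, sum to at least $\delta Nm/r$. These events are independent, so the probability that none of them occurs is at most
\[
e^{-\delta Nm/r}<(a+1)^{-rN},
\]
by the choice of $m$. There are only $(a+1)^{rN}$ marked sets, so some choice of the links works for all those with more than $(1+\varepsilon)N$ cells.
\end{proof}

The lower bound on $q(d,k)$ comes from a known example on the line (see, e.g.,~\cite{GoaocPPTW17}).

\begin{proposition}\label{prop:qlower}
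$q(d,k)\ge k$. That is, there are arbitrarily large critical families in which every intersection of at most $k-1$ members has convexity number, and hence invisibility number, at most $k$.
\end{proposition}

\begin{proof}
On a line in $\R^d$, let $F_i=[0,n]\setminus(i-\frac54,i+\frac14)$ for $i\in[n]$. These sets have no common point, and $i-\frac12$ lies in all of them except $F_i$. An intersection of at most $k-1$ of them is obtained from a segment by deleting at most $k-1$ intervals, so it is a union of at most $k$ convex sets.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We now prove the first part of Theorem~\ref{thm:main} and the upper bound in its third part.

\begin{theorem}\label{thm:upper}
Let $\F$ be a critical family of $n$ sets in $\R^d$ such that $\omega(\bigcap\G)\le k$ for all $\G\subset\F$. Then
\[
n\le2k\bigl(\lfloor\log n\rfloor+1\bigr)^{d-1}.
\]
Consequently, $h_\omega(d,k)\le 2k\bigl(2\log(2k)+2d\log(2d)\bigr)^{d-1}$.
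\end{theorem}

We split the private points repeatedly at a median hyperplane, a device familiar from bounds on the piercing numbers of boxes (e.g.,~\cite{Karolyi91}). Once a hyperplane has been cleared, points on opposite sides of it cannot see each other. As a result, all the hyperplanes of one round, however many there are, can be cleared within the bound that we have for a single hyperplane. To use this in an induction on the dimension, we prove a statement about many separated convex sets at once.

\begin{proof}
Put $L=\lfloor\log n\rfloor+1$, so that $2^{L-1}\le n\le2^L-1$.

\begin{claim}\label{cl:clear}
Let $j\ge1$ and $\G\subset\F$. Let $A_1,\ldots,A_r$ be pairwise $\G$-separated convex sets of dimension at most $j$. If $\cS\subset\F$ is an inclusion-minimal family such that $\G\cup\cS$ clears $A_1\cup\cdots\cup A_r$, then $|\cS|\le2kL^{j-1}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:clear}]
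Using Observation~\ref{obs:private}, fix a private point $p_F$ for every $F\in\cS$. These points lie in $\bigcap\G$ and the sets $A_i$ are $\G$-separated, so each private point lies in exactly one $A_i$. We use induction on $j$.

\step{The case $j=1$.}
Each $A_i$ lies on a line. Number its private points $1,2,\ldots$ in their order along this line. Let $\cS'$ consist of the members of $\cS$ whose private points received even numbers, and let $X=\bigcap(\G\cup\cS')$. The private points with odd numbers belong to $X$, and there are at least $|\cS|/2$ of them. No two of them see each other in $X$. If they lie in different sets $A_i$, this holds by separation. If they lie in the same $A_i$, then between them there is a private point with an even number, which is not in $X$. Hence $|\cS|/2\le\omega(X)\le k$.

\step{The case $j\ge2$.}
Choose a linear functional $\varphi$ that takes distinct values on the private points and is not constant on any $A_i$ of positive dimension. A \emph{slab} is a set of the form $A_i\cap\varphi^{-1}(I)$, where $I$ is an open interval, possibly unbounded. For $t=0,\ldots,L$ we construct a family $\cS_t\subset\cS$ and a finite family $\A_t$ of slabs such that:
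\begin{itemize}
\item[(a)] the slabs of $\A_t$ are pairwise $(\G\cup\cS_t)$-separated;
\item[(b)] each slab of $\A_t$ contains at most $2^{L-t}-1$ private points;
\item[(c)] for every $F\in\cS\setminus\cS_t$, the point $p_F$ lies in a slab of $\A_t$;
\item[(d)] $|\cS_t|\le t\cdot2kL^{j-2}$.
\end{itemize}
We start with $\cS_0=\emptyset$ and $\A_0=\{A_1,\ldots,A_r\}$.

Let $t<L$, and discard from $\A_t$ the slabs that contain no private point. In each remaining slab $B$, let $p_B$ be a private point whose value of $\varphi$ is a median among the private points in $B$. Split $B$ into the three convex sets $B^-,B^0,B^+$ on which $\varphi$ is smaller than, equal to, and larger than $\varphi(p_B)$, respectively.

The sets $B^0$ have dimension at most $j-1$. By~(a) they are pairwise $(\G\cup\cS_t)$-separated, and their union is cleared by $\G\cup\cS$. Let $\T\subset\cS$ be inclusion-minimal such that $\G\cup\cS_t\cup\T$ clears this union. The induction hypothesis, with $\G\cup\cS_t$ in place of $\G$, gives $|\T|\le2kL^{j-2}$. Let $\cS_{t+1}=\cS_t\cup\T$, and let $\A_{t+1}$ consist of all the slabs $B^-$ and $B^+$.

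Property~(d) for $t+1$ is immediate, and~(b) holds by the choice of the medians. For~(a), halves of different slabs were separated already, and a segment from $B^-$ to $B^+$ passes through $B^0$, which has now been cleared. For~(c), the only private point of $B$ that is not in $B^-\cup B^+$ is $p_B$. If $p_B=p_F$, then $F$ is the only member of $\G\cup\cS$ that misses this point. Since $\G\cup\cS_{t+1}$ clears $B^0$, we must have $F\in\cS_{t+1}$.

By~(b), the slabs of $\A_L$ contain no private points. So $\cS_L=\cS$ by~(c), and $|\cS|\le2kL^{j-1}$ by~(d).
\end{proof}

Claim~\ref{cl:clear} with $j=d$, $\G=\emptyset$, $\cS=\F$ and the single set $A_1=\R^d$ gives $n\le2kL^{d-1}$, which is the first assertion. For the second, $2^{L-1}\le n$ implies $L\le2+\log k+(d-1)\log L$. Since $\log L\le\frac{L}{2d}+\log(2d)$, we get
\[
\frac L2\le2+\log k+(d-1)\log(2d)\le\log(2k)+d\log(2d).
\]
Substituting this into $n\le2kL^{d-1}$ gives the stated bound on $h_\omega(d,k)$.
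\end{proof}

Next we assume the hypothesis only for intersections of at most $k$ members. As in~\cite{Matousek97}, we apply Ramsey's theorem to the private points. Here it serves to replace the family that clears a hyperplane by a single member.

\begin{theorem}\label{thm:qupper}
For all $d\ge0$ and $k\ge1$ there is a number $M(d,k)$ with the following property. If $\F$ is a critical family in $\R^d$ and $\omega(\bigcap\G)\le k$ for all $\G\subset\F$ with $|\G|\le k$, then $|\F|\le M(d,k)$. In particular, $q(d,k)\le k$.
\end{theorem}

\begin{proof}
We use induction on $d$, starting from $M(0,k)=1$. Let $d\ge1$, $M=M(d-1,k)$ and $n=|\F|$. Take one private point for each member of $\F$, and a linear functional $\varphi$ that takes distinct values on these points. Number the points $p_1,\ldots,p_n$ so that $\varphi(p_1)<\cdots<\varphi(p_n)$, and let $H_j$ be the hyperplane $\varphi=\varphi(p_j)$.

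For every set $X$ we have $\omega(X\cap H_j)\le\omega(X)$. So the induction hypothesis applies to a critical subfamily of the traces of the members of $\F$ on $H_j$. It yields sets $F_{j,1},\ldots,F_{j,M}\in\F$, not necessarily distinct, that together clear $H_j$.

For $i\ne j$, draw an arc from $j$ to $i$ if one of the sets $F_{j,1},\ldots,F_{j,M}$ misses $p_i$. Every member of $\F$ misses exactly one of the points $p_i$, so all out-degrees are at most $M$. By Observation~\ref{obs:turan}, there is an independent set $I\subset[n]$ with $|I|\ge\frac{n}{2M+1}$.

For $i<j<l$ in $I$, the segment $[p_i,p_l]$ crosses $H_j$, and so it is not contained in $F_{j,c}$ for some $c\in[M]$. Color the triple $\{i,j,l\}$ by such a number $c$. If $n$ exceeds a bound that depends only on $M$ and $k$, then by Ramsey's theorem there are $j_0<j_1<\cdots<j_{2k}$ in $I$ all of whose triples have the same color $c$. Let
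\[
X=F_{j_1,c}\cap F_{j_3,c}\cap\cdots\cap F_{j_{2k-1},c}.
\]
Since $I$ is independent, $X$ contains the $k+1$ points $p_{j_0},p_{j_2},\ldots,p_{j_{2k}}$. For $s<t$, the segment $[p_{j_{2s}},p_{j_{2t}}]$ is not contained in $F_{j_{2s+1},c}$, so no two of these points see each other in $X$. But $X$ is an intersection of at most $k$ members of $\F$, a contradiction.
\end{proof}

We end with a case in which no logarithmic factor is needed. It covers, with $s=d$, families of compact sets in which no $d+1$ boundaries have a common point. The use of lexicographic minima is borrowed from Amenta~\cite{Amenta96}.

\begin{proposition}\label{prop:generic}
Let $\F$ be a critical family of compact sets in $\R^d$ such that $\omega(\bigcap\G)\le k$ for all $\G\subset\F$. If every point lies on the boundaries of at most $s$ members, then $|\F|\le(2s+1)k$.
\end{proposition}

\begin{proof}
We may assume that $|\F|\ge2$. For $F\in\F$, let $p_F$ be the lexicographically smallest point of the nonempty compact set $C_F=\bigcap(\F\setminus\{F\})$. These points are private, and hence distinct. Draw an arc from $F$ to every other member whose boundary contains $p_F$. By Observation~\ref{obs:turan}, there is an independent family $\I\subset\F$ with $|\I|\ge|\F|/(2s+1)$. Let $X=\bigcap(\F\setminus\I)$.

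For $F\in\I$, the point $p_F$ is interior to all other members of $\I$, so $X$ coincides with $C_F$ in a neighborhood of $p_F$. Suppose that $F,F'\in\I$, that $p_{F'}$ is lexicographically smaller than $p_F$, and that $[p_F,p_{F'}]\subset X$. Then the interior points of this segment that are close to $p_F$ belong to $C_F$ and are smaller than $p_F$, which is impossible. Hence $|\I|\le\omega(X)\le k$.
\end{proof}

\end{document}
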